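\documentclass[10pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\K}{\mathrm{K}}
\renewcommand{\H}{\mathrm{H}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\TC}{\mathrm{TC}}
\newcommand{\THH}{\mathrm{THH}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\can}{\mathrm{can}}
\newcommand{\fib}{\mathrm{fib}}
\DeclareMathOperator{\Tot}{Tot}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\Dc}{D^{\circ}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
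\newtheorem{corollary}[theorem]{Corollary}

\title{On the syntomic complexes of finite commutative rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

The syntomic complexes $\bZ_p(i)(R)$ of a finite commutative ring are the graded pieces of its $p$-adic $\K$-theory. For a chain ring $R=\cO_K/\varpi^n$, Antieau, Krause, and Nikolaus~\cite{akn22,akn24} represent $\bZ_p(i)(R)$ by an explicit complex whose size is linear in $i$. In this paper we remove the hypothesis that $R$ be a chain ring. For complete intersections our complexes are built from two lattices in a polynomial de Rham complex, and we prove that their size has the smallest possible order of growth. As a consequence, complete intersections and chain rings are each characterized, among all finite local rings, by the growth of their $\K$-groups.

A finite commutative ring is a product of local rings, so we fix a finite commutative local ring $R$ which is not a field. It has maximal ideal $\fm$, length $n$, residue field $k=\bF_q$ with $q=p^f$, and embedding dimension $m=\dim_k\fm/\fm^2$. Write $R=Q/I$ with $Q$ regular local of dimension $m$, and let $c$ be the minimal number of generators of $I$. Then $c\geq m$, with equality exactly when $R$ is a complete intersection, or equivalently is quasisyntomic. The chain rings are those with $m=1$. We put $W=W(k)$ and $L=W[1/p]$.

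The letters $C$ and $\epsilon$ denote positive constants which may depend on $R$ and on a presentation of it, but never on $i$. Their values may change from line to line.

\section{History}

After Quillen's calculation for finite fields, Swan asked for the $\K$-groups of finite rings in general~\cite[Prob.~20]{gersten}. Hesselholt and Madsen~\cite{hm} answered the question for $k[z]/z^n$. The main theorem of~\cite{akn22}, proved in full in~\cite{akn24}, represents $\bZ_p(i)(\cO_K/\varpi^n)$ by an explicit complex of free $\bZ_p$-modules of ranks $f(in-1)$, $2f(in-1)$, and $f(in-1)$.

Later work has sharpened the picture in embedding dimension one. Hahn, Levy, and Senger~\cite{hls} computed the syntomic cohomology of $\bZ/p^n$ modulo $(p,v_1^{p^{n-2}})$. Krause and Senger~\cite{ks} decided which even $\K$-groups of $\bZ/p^n$ vanish. Bouis~\cite{bouis} obtained the motivic cohomology of chain rings from~\cite{akn24}.

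For $m>1$, the calculations in all degrees that we know of rely on special presentations in characteristic $p$, such as the monomial equations of~\cite{aghl}. Liu and Wang~\cite{lw}, whose descent method underlies~\cite{akn24}, announced that it would be extended to local complete intersections.

The closest general statements are in~\cite[\S2.2]{akn24}. There the problem is made finite by passing to an associated graded ring, and it is observed that this works whenever the filtered cotangent complex has bounded weights. The associated graded of a complete intersection need not be a complete intersection, however. We replace this degeneration by a Schwarz lemma for prismatic envelopes (Proposition~\ref{prop:schwarz}). Our lattices are a several-variable version of the saturations used in~\cite[\S5]{akn22}.

\section{New results}

For $r\geq 0$ one has $\K_r(R;\bZ_p)\cong\TC_r(R;\bZ_p)$ by the Dundas--Goodwillie--McCarthy theorem~\cite{dgm}. The spectrum $\TC(R;\bZ_p)$ has a complete filtration with graded pieces $\bZ_p(i)(R)[2i]$; see~\cite{bms2}, and~\cite[\S5]{ammn} for rings which are not quasisyntomic.

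Give $z_a$ and $dz_a$ weight $1$, and let $\Omega_N$ be the part of the de Rham complex of $L[z_1,\ldots,z_m]$ in weights $1,\ldots,N-1$, regarded as a subquotient. The Frobenius of $W$ and the rule $z_a\mapsto z_a^p$ define an endomorphism $\varphi$ of $\Omega_N$. The dimension of $\Omega_N^j$ is
\[
b_0=\binom{N-1+m}{m}-1,\qquad b_j=\binom{m}{j}\binom{N-1-j+m}{m}\quad(1\leq j\leq m),
\]
and we put $b_{-1}=b_{m+1}=0$.

\begin{theorem}\label{thm:main}
Let $i\geq1$.
\begin{enumerate}
\item[(a)] Suppose that $R$ is a complete intersection. For every $N\geq Ci$ there are explicit subcomplexes $\cN_N\subseteq\cM_N\subseteq\Omega_N$, consisting of full $W$-lattices, such that
\[
\bZ_p(i)(R)\simeq\fib\left(\cN_N\xrightarrow{1-p^{-i}\varphi}\cM_N\right).
\]
This is a complex of free $\bZ_p$-modules in degrees $0,\ldots,m+1$, of rank $f(b_j+b_{j-1})$ in degree $j$.
\item[(b)] For arbitrary $R$, the complex $\bZ_p(i)(R)$ is represented by an effectively computable, bounded above complex of finitely generated free $\bZ_p$-modules.
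\end{enumerate}
\end{theorem}

The lattices are defined in~\eqref{eq:lattices}. For a chain ring one can take $N=in$, and then (a) is~\cite[Thm.~2.1]{akn22}.

\begin{theorem}\label{thm:algorithm}
Fix a complete intersection $R$. The groups $\H^j(\bZ_p(i)(R))$, $i\geq1$, are killed by $p^{Ci}$. The differentials in Theorem~\ref{thm:main}(a) can be computed modulo $p^a$ in time polynomial in $N$ and $a$. Hence these groups can be computed in time polynomial in $i$.
\end{theorem}

The complex in (a) has total rank $O(i^m)$. The next theorem shows that no complex can do better, and that the hypothesis in (a) is necessary. Put $\kappa_r=\dim_{\bF_p}\K_r(R)/p$.

\begin{theorem}[Growth theorem]\label{thm:growth}
For arbitrary $R$ and all sufficiently large $i$,
\[
\dim_{\bF_p}\H^m(\bF_p(i)(R))\geq\epsilon\, i^c
\qquad\text{and}\qquad
\kappa_{2i-m}+\kappa_{2i-m-1}\geq\epsilon\, i^c.
\]
\end{theorem}

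\begin{corollary}\label{cor:characterization}
The following conditions are equivalent:
\begin{enumerate}
\item[(i)] $R$ is a complete intersection;
\item[(ii)] the $\bZ_p(i)(R)$ are represented by complexes of free $\bZ_p$-modules of total rank $O(i^m)$;
\item[(iii)] $\kappa_r=O(r^m)$.
\end{enumerate}
When they hold, $\kappa_1+\cdots+\kappa_r$ has order of growth exactly $r^{m+1}$. Moreover, complexes of total rank $O(i)$ exist if and only if $\kappa_r=O(r)$, and this happens if and only if $R$ is a chain ring.
\end{corollary}

Indeed, (i) implies (ii) by Theorem~\ref{thm:main}. It implies (iii) because $\K_r(R;\bZ_p)$ is then built from subquotients of the groups $\H^{2i-r}(\bZ_p(i)(R))$ with $0\leq 2i-r\leq m+1$. The remaining assertions follow from Theorem~\ref{thm:growth} and $c\geq m$. The corollary resembles Gulliksen's characterization of complete intersections by Betti numbers~\cite{gulliksen}.

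We also obtain a form of Angeltveit's quotient formula, which is~\cite[Cor.~2.4]{akn22} when $m=1$.

\begin{corollary}\label{cor:euler}
If $R$ is a complete intersection and $i\geq1$, then
$\prod_j\#\H^j(\bZ_p(i)(R))^{(-1)^{j+1}}=q^{i(n-1)}$.
\end{corollary}

Two questions are left open. We give no useful size bound in Theorem~\ref{thm:main}(b), and we do not know whether $\kappa_r$ grows exponentially for every $R$ which is not a complete intersection. Also, for $m\geq3$ we do not determine the differentials in the spectral sequence from syntomic cohomology to $\K$-theory. The proof of Theorem~\ref{thm:growth} does not need them.

\section{Examples}

\subsection{Embedding dimension two}

Let $R$ be a complete intersection with $m=2$. Examples are $(\bZ/p^a)[x]/x^b$ with $a,b\geq2$, the group ring of a nontrivial cyclic $p$-group over $\bZ/p^a$ with $a\geq 2$, and $\bZ_p[x]/(x^2-p^3,px)$. The associated graded of the last ring is $\bF_p[x,y]/(x^2,xy,y^4)$, which is not a complete intersection.

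For $i\geq1$ the cohomology of $\bZ_p(i)(R)$ lies in degrees $1,2,3$, since $\H^0$ is both finite and torsion-free. So for $i\geq2$ we have $\K_{2i-2}(R;\bZ_p)\cong\H^2(\bZ_p(i)(R))$, and $\K_{2i-1}(R;\bZ_p)$ is an extension of $\H^1(\bZ_p(i)(R))$ by $\H^3(\bZ_p(i+1)(R))$. Thus the even $\K$-groups and the orders of the odd ones can be computed in polynomial time.

Theorem~\ref{thm:growth} gives $\#\H^2\cdot\#\H^3\geq p^{\epsilon i^2}$ for large $i$, and Corollary~\ref{cor:euler} gives $\#\H^3\leq q^{i(n-1)}\#\H^2$. Hence $\#\K_{2i-2}(R)\geq p^{\epsilon i^2}$ for large $i$. The even vanishing theorem of~\cite{akn22} therefore fails for every such ring.

\subsection{Group rings and square-zero rings}

Let $G$ be a finite abelian $p$-group of rank $t$ and let $a\geq2$. Then $(\bZ/p^a)[G]$ is a complete intersection with $m=t+1$, so the optimal size of its syntomic complexes has order $i^{t+1}$. At the other extreme, a ring with $\fm^2=0$ has $c=m(m+1)/2$, and any complex for it has rank at least $\epsilon\, i^{m(m+1)/2}$ in degree $m$ for large $i$.

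\section{Prismatic envelopes as rings of power series}\label{sec:envelopes}

Let $A=W[[z]]$ be a power series ring in any finite number of variables, with $\varphi$ raising each variable to the $p$th power. Write $(z)$ for the ideal generated by the variables. In this section $R$ is a complete intersection, presented as
\[
R=A/(E,g_1,\ldots,g_\nu),\qquad E(0)=p,\quad g_a\in(z),
\]
where $E,g_1,\ldots,g_\nu$ is a regular sequence. Every finite family of generators of $\fm$ gives such a presentation, and $(A,E)$ is a prism.

Let $\Delta=A\{w_1,\ldots,w_\nu\}^\wedge$, with $w_a=g_a/E$, be the prismatic envelope, and let $\Dc=\Delta\otimes_{A,\varphi}A$. We have the base change map $\beta\colon\Delta\to\Dc$, which is finite free, and the $A$-linear relative Frobenius $\rho\colon\Dc\to\Delta$. The Frobenius of $\Dc$ is $\beta\rho$. For $e\in\bZ_{\geq0}^\nu$ with base $p$ digits $e_a=\sum_u e_{au}p^u$, put
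\[
w^{(e)}=\prod_{a,u}\delta^u(w_a)^{e_{au}},\qquad |e|=\sum_a e_a.
\]

We use the following standard facts; see~\cite[Prop.~3.13, Ex.~7.9, \S\S12, 15]{bs}, \cite[\S\S5.1--5.2]{bl}, and~\cite[\S3]{akn24}. They hold for a regular quotient of $A/E$ over any bounded prism $(A,E)$.
\begin{enumerate}
\item[(P1)] The ring $\Delta$ is discrete, $(p,E)$-complete, and $E$-torsion-free, and it computes the prismatic cohomology of $R/A$. The $R$-module $\Delta/E$ is $p$-completely free on the $w^{(e)}$. Those with $|e|\leq j$ span the $j$th stage $\Fil_j$ of the conjugate filtration.
\item[(P2)] The Nygaard filtration is $\N^j\Dc=\rho^{-1}(E^j\Delta)$, and $E^{-j}\rho$ induces $\gr^j_\N\Dc\cong\Fil_j(\Delta/E)$. These constructions commute with completed derived base change of prisms.
\end{enumerate}
Let $D$ be the Nygaard completion of $\Dc$. The map $\rho$ extends to $D$, and again $\N^jD=\rho^{-1}(E^j\Delta)$.

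\begin{lemma}\label{lem:nilpotent}
In $\Delta$, each of $p$, $E$, and $\varphi(E)$ divides a power of each of the others. The rings $\Delta$ and $\Dc$ are $p$-torsion-free, and $E$ and $(z)$ are nilpotent in $\Delta/p$ and in $\Dc/p$.
\end{lemma}

\begin{proof}
Both $p$ and $(z)$ are nilpotent in $R$, hence in $\Delta/E$. Everything follows once we know that $E$ is nilpotent in $\Delta/p$. Suppose that it is not. Since $E$ lies in the Jacobson radical, there is a map from $\Delta/p$ to a perfect valuation ring $V$ taking $E$ to a nonzero nonunit. This lifts to a $\delta$-map $\Delta\to W(V)$. The ring $W(V)/E$ is nonzero and $p$-torsion-free, but $p$ is nilpotent in it. This is a contradiction.
\end{proof}

The lemma is a form of the nilpotence of $v_1$, due to Bhatt, Clausen, and Mathew~\cite{bcm}. If $p^aR=0$, then~\cite[Thm.~1.8]{akn24} bounds the nilpotence order of $E$ in $\Delta/p$ by $(p^a-1)/(p-1)$. This makes all constants below effective.

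It helps to compare with the universal envelope. Let $\cU$ be the free $\delta$-$A$-algebra on $w_1,\ldots,w_\nu$, and let $\cX\subseteq\cU$ be the free $\delta$-$A$-algebra on the elements $x_a=Ew_a$. Put $\cU'=\cU\otimes_{\cX,\varphi}\cX$. These rings are graded, with $w_a$ in degree $1$ and with $\delta$, $\varphi$, and $\beta$ multiplying degrees by $p$. The completions of $\cU$ and $\cU'$ are the rings $\Delta$ and $\Dc$ of the sequence $(x_a)$ over $\cX^\wedge$. The graded pieces are finite $A$-modules, so (P1) and (P2) hold degree by degree. Our envelope is the base change along $x_a\mapsto g_a$, and this map takes $\cX_l$ into $(z)^l$.

\begin{lemma}\label{lem:generators}
\begin{enumerate}
\item[(a)] There are elements $F_e\in\N^{|e|}\Dc$ with $\rho(F_e)=E^{|e|}w^{(e)}$, and the $E^{\max(j-|e|,0)}F_e$ topologically span $\N^jD$ over $A$.
\item[(b)] The image of $\cU'_l$ in $\Dc$ lies in $p\Dc+\N^{l-C}\Dc$.
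\item[(c)] The image of $\N^j\Dc$ in $\Dc/\varphi(E)$ lies in the $A$-span of the $\beta(w^{(e)})$ with $p|e|\geq j-C$.
\end{enumerate}
\end{lemma}

The generators in (a) are those of~\cite{lw,akn24}.

\begin{proof}
The map $\rho\colon\cU'\to\cU$ is injective. Indeed, both rings are $A$-torsion-free, because $\varphi$ is flat on $\cX$, and both become $\cX\otimes_A\mathrm{Frac}(A)$ over the fraction field. The degree $l$ part of $\cU/E$ lies in $\Fil_l$. So (P2) and Nakayama's lemma give $\rho(\N^l\cU'_l)=E^l\cU_l$. This produces the $F_e$ and shows that
\begin{equation}\label{eq:stable}
\N^j\cU'_l=E^{j-l}\N^l\cU'_l\qquad(j\geq l).
\end{equation}
By (P2), the $E^{j-|e|}F_e$ with $|e|\leq j$ span $\gr^j_\N$, which proves (a).

By~\eqref{eq:stable} and Nakayama's lemma, the $F_e$ span $\cU'$ over $\cX$. Thus $\cU'_l$ maps into $\sum_e(z)^{l-|e|}F_e$, and (b) follows from Lemma~\ref{lem:nilpotent}.

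For (c), the ideal $\N^j\Dc$ is topologically generated by the images of the modules $\N^j\cU'_l\subseteq E^{\max(j-l,0)}\cU'_l$. By (P1), $\cU'/\varphi(E)$ is spanned over $\cX$ by the $\beta(w^{(e)})$, which have degree $p|e|$. The coefficient of $\beta(w^{(e)})$ therefore lies in $(E,z)^{j-p|e|}$. The ideal $(E,z)$ is nilpotent in the finite ring $R\otimes_{A,\varphi}A$, so (c) follows.
\end{proof}

Let $\cO=W[[z/p^2]]\subseteq L[[z]]$, with maximal ideal $\fn$. It is compact for the topology of coefficientwise convergence, which is the $\fn$-adic topology. The order of a power series is the least total degree of its terms.

\begin{proposition}[Schwarz lemma]\label{prop:schwarz}
Expansion at $z=0$ identifies $D$ with a closed subring of $\cO$, compatibly with $\varphi$, and
\begin{equation}\label{eq:explicit}
\N^jD=\Big\{\sum_e a_eE^{\max(j,|e|)}w^{(e)}: a_e\in A\Big\}\subseteq p^j\cO\qquad(j\geq0).
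\end{equation}
Every element of $D$ of order at least $Cj$ lies in $\N^jD$.
\end{proposition}

\begin{proof}
\emph{Step 1: expansion.} Let $J=p\cdot(z/p^2)\cO$. Then $J^2\subseteq pJ$ and $\varphi(J)\subseteq pJ$, so $\Lambda=W\oplus J$ is a $p$-complete $\delta$-ring. We have $E/p\in1+J\subseteq\Lambda^\times$ and $g_a/p\in J$. The universal property of $\Delta$ gives a $\delta$-map $\Delta\to\Lambda$. Composing with $\rho$ gives a map $\Dc\to\Lambda\subseteq\cO$ which takes $\N^j\Dc$ into $p^j\cO$.

\emph{Step 2: if $x\in\Dc$ and $\varphi(x)\in\N^{Cj}$, then $x\in\N^j$.} Suppose that $x\in\N^l\smallsetminus\N^{l+1}$ and $\varphi(x)\in\N^t$. We must show that $t\leq C(l+1)$. Write $\varphi(x)=\varphi(E)^ly$. The module $\Dc/\varphi(E)$ is free over $R\otimes_{A,\varphi}A$ on the $\beta(w^{(e)})$. By (P2), the class of $y$ is a nonzero combination of basis elements with $|e|\leq l$.

On the other hand, $\varphi(E)^l\rho(y)\in E^t\Delta$, and $\varphi(E)$ divides $E^C$ in $\Delta$. Hence $y\in\N^{t-Cl}$. By Lemma~\ref{lem:generators}(c), the class of $y$ involves only basis elements with $p|e|\geq t-Cl-C$. Thus $t\leq pl+Cl+C$.

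\emph{Step 3: a power of Frobenius factors through $\cO$.} By Lemma~\ref{lem:nilpotent}, we can choose $r$ such that the $p^r$th power of each variable lies in $p^3\Dc$. Then $\varphi^r\colon A\to\Dc$ extends to a continuous map $\iota\colon\cO\to\Dc$ with $\iota(\fn)\subseteq p\Dc$.

The composite $\Dc\to\cO\xrightarrow{\iota}\Dc$ is $\varphi^r$. Indeed, the two maps agree on $A$. The ring $\Dc$ has a $p$-adically dense subring consisting of fractions whose denominators are products of $p$ and the $\varphi^u(E)$, $u\geq1$. These denominators and their images under $\varphi^r$ divide powers of $p$, so they are nonzerodivisors.

If $x\in\Dc$ maps into $\fn^t$, it follows that $\varphi^r(x)\in p^t\Dc$. A fixed power of $p$ lies in $\N^1$, so $r$ applications of Step 2 show that $x\in\N^j$ as soon as $t\geq Cj$. Together with Step 1, this shows that the Nygaard topology on $\Dc$ is induced by the $\fn$-adic topology. Therefore $D$ is the closure of the image of $\Dc$, and $D\cap\fn^{Cj}\subseteq\N^jD$. An element of $\cO$ of order at least $t$ lies in $\fn^t$. Finally,~\eqref{eq:explicit} follows from Lemma~\ref{lem:generators}(a) and compactness.
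\end{proof}

Put $\lambda=\prod_{r\geq1}\varphi^r(E)/p\in\Lambda^\times$ and $\Phi=p^{-i}\varphi$.

\begin{lemma}\label{lem:twist}
There is an identification $D\{i\}=\lambda^iD\subseteq\cO$ under which the divided Frobenius $\N^iD\{i\}\to D\{i\}$ is $\Phi$. It is natural for maps of pairs $(A,R)$ which take variables to variables. Moreover, $p^{Ci}\lambda^{-i}\in\N^iD$.
\end{lemma}

\begin{proof}
The map $\Dc\to\Lambda$ is a natural map of prisms with crystalline target. The twist $\Lambda\{1\}$ has a canonical generator, on which Frobenius acts by $1/p$. This embeds $D\{i\}$ naturally in $\Lambda$ and turns the divided Frobenius into $\Phi$.

Choose a generator $t$ of $A\{1\}$ which specializes to the canonical generator at $z=0$. Then $\varphi(t)=ut/E$ with $u\in1+(z)$. After multiplying $t$ by $\prod_{r\geq0}\varphi^r(u)$, we may assume that $u=1$. The image of $\varphi^*t$ is a series $h$ with $h(0)=1$ and $\varphi(h)=ph/\varphi(E)$, so it is $\lambda$.

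Each $\varphi^r(E)$ with $r\geq1$ divides a power of $p$ in $\Dc$. By Lemma~\ref{lem:nilpotent}, $\varphi^r(E)/p$ lies in $1+p\Dc$ for large $r$ and tends to $1$. So $p^C\lambda^{-1}\in D$. Since a power of $p$ lies in $\N^1$, the last assertion follows.
\end{proof}

\section{The syntomic matrices}\label{sec:matrices}

Return to an arbitrary $R$. Choose $m$ generators of $\fm$, giving a surjection from $A=W[[z_1,\ldots,z_m]]$. Choose a polynomial $E$ in the kernel with $E(0)=p$ and $E\not\equiv0\bmod p$; the second condition can be arranged by adding a large power of $z_1$. Then $Q=A/E$ is regular and $p$-torsion-free. We may choose the generators $f_1,\ldots,f_c$ of $I$ to be polynomials in $(z)^2$.

\subsection{Descent one variable at a time}

For $s\in\bZ_{\geq0}^m$, let $A^s$ be the power series ring over $W$ on variables $z_{a,j}$ with $0\leq j\leq s_a$. Map it to $Q$ by $z_{a,j}\mapsto z_a$, and regard it as a prism using $E(z_{1,0},\ldots,z_{m,0})$. This is an $m$-fold cosimplicial $\delta$-ring whose diagonal is the completed \v{C}ech nerve of $W\to A$. For $J\subseteq\{1,\ldots,m\}$, the index $J$ stands for the characteristic function of $J$. In that case we call the variables $z_a$ and, for $a\in J$, $z'_a$.

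Let $S$ be an animated $Q$-algebra such that $\pi_0S$ is a quotient of $Q$. Let $D_s(S)$ be the Nygaard-completed, Frobenius-twisted prismatic cohomology of $S/A^s$. By~\cite{akndelta}, prismatic cohomology, with its twists, Nygaard filtration, and Frobenius, is functorial in the pair consisting of a $\delta$-ring and an algebra over it, and it satisfies descent in the $\delta$-ring. Thus $D_\bullet(S)$ is $m$-fold cosimplicial, its totalization is Nygaard-completed absolute prismatic cohomology as a filtered object, and
\begin{equation}\label{eq:descent}
\bZ_p(i)(S)\simeq\Tot\fib\left(\N^iD_\bullet(S)\{i\}\xrightarrow{\can-\varphi}D_\bullet(S)\{i\}\right).
\end{equation}

Let $\Gamma_s$ be the graded divided power algebra over $\bZ_p$ on the differences $x_{a,j}=z_{a,j}-z_{a,0}$, $j\geq1$. A module $X_\bullet$ over $\Gamma_\bullet$, or over another such diagram of rings, is \emph{cartesian} if $X_s$ is the base change of $X_0$ along each structure map from index $0$ to index $s$. Let $d_a$ be the \v{C}ech differential in direction $a$, and put
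\[
Z^J(X)=\{x\in X_J: d_ax=0\text{ for all }a\in J\},\qquad Z(X)=\bigoplus_JZ^J(X)\subseteq\Tot X.
\]
Thus $Z(X)$ is the subcomplex obtained by applying $\tau^{\leq1}$ in each direction.

\begin{lemma}\label{lem:koszul}
A cartesian $\Gamma_\bullet$-module $X$ is exact in degrees at least $2$ in each direction. This remains true after applying $\tau^{\leq1}$ in other directions, so $Z(X)\simeq\Tot X$. Taking the coefficient of $\prod_{a\in J}x_{a,1}$ identifies $Z(X)$ with the Koszul complex of $m$ commuting operators $\nabla_a$ on $X_0$. In the graded case these operators have degree $-1$.
\end{lemma}

\begin{proof}
For $m=1$, $X$ is the cobar complex of a comodule over $\Gamma_1=\bZ_p\langle x\rangle$. The coaction is $u\mapsto\sum_j\nabla^j(u)x^{[j]}$ for a locally nilpotent operator $\nabla$. The cofree resolution $0\to X_0\to X_0\otimes\Gamma_1\to X_0\otimes\Gamma_1\to0$ gives the exactness. An element $\sum_ju_jx^{[j]}$ is a cocycle exactly when $u_0=0$ and $u_{j+1}=\nabla u_j$ for $j\geq1$, so cocycles are parametrized by $u_1$. In general, the cocycles in one direction are cartesian in the other directions, because the $\Gamma_s$ are free over $\bZ_p$. Now use induction on $m$.
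\end{proof}

For discrete valuation rings and their quotients, the next description is the one used in~\cite{kn,lw}. Write $\sigma\in\gr^1_\N$ for the class of $E$, and $B_s$ for the prismatic envelope of $Q$ over $A^s$.

\begin{lemma}\label{lem:cartesian}
The graded object $\gr_\N D_\bullet(S)\{i\}$ is a connective cartesian $\Gamma_\bullet$-module, independent of $i$. Hence $\Tot\gr^j_\N D_\bullet(S)$ and $\Tot\N^jD_\bullet(S)\{i\}$ have no cohomology above degree $m$.
\end{lemma}

\begin{proof}
The ring $B_s$ is generated as a complete $\delta$-$A^s$-algebra by the elements $\xi=x_{a,j}/E$. By (P1), $B_s/E$ is $p$-torsion-free. For $r\geq1$ we have $\varphi^r(E)\varphi^r(\xi)=\varphi^r(x_{a,j})\in EB_s$, and $\varphi^r(E)$ is $p$ times a unit modulo $E$. So $\varphi^r(\xi)=0$ in $B_s/E$. It follows that $\varphi(\delta^u\xi)=0$ there for all $u$, and so $p\,\delta^{u+1}\xi=-(\delta^u\xi)^p$.

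The basis in (P1) therefore consists of unit multiples of divided power monomials in the $\xi$. By (P2), $\gr_\N D_s(Q)=Q[\sigma]\otimes\Gamma_s$. The map from $\Gamma_\bullet$ is cosimplicial, since the target is $p$-torsion-free.

Base change and the K\"unneth formula for the conjugate filtration now give $\gr_\N D_s(S)=\gr_\N D_0(S)\otimes\Gamma_s$. This is connective because $L_{S/Q}[-1]$ is connective. Twists are trivial modulo $\N^1$. The last assertion follows from Lemma~\ref{lem:koszul}, applied to homotopy groups, and from completeness.
\end{proof}

\begin{corollary}\label{cor:cocycles}
If $S$ is a quotient of $Q$ by a regular sequence, then $Z(\N^jD\{i\})\simeq\Tot\N^jD_\bullet\{i\}$ and $\gr_\N Z^J(D\{i\})=Z^J(\gr_\N D)$. If $x\in D_J\{i\}$ satisfies $d_ax\in\N^t$ for all $a\in J$, then $x\in Z^J(D\{i\})+\N^tD_J\{i\}$.
\end{corollary}

\begin{proof}
If a complete filtered complex has associated graded exact in degrees at least $2$, then the complex is exact in those degrees, and every graded $1$-cocycle lifts to a cocycle. Apply this in each direction in turn, using the two lemmas. For the last assertion, repeatedly subtract from $x$ a cocycle with the same leading term.
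\end{proof}

\subsection{The lattices}

Suppose that $R$ is a complete intersection, and write $D_s=D_s(R)$. Section~\ref{sec:envelopes} applies to $A^s$, with the sequence $g$ formed by the $f_a$ and the $x_{a,j}$. So $D_s$ is the ring of power series given by~\eqref{eq:explicit}, and the cosimplicial maps are substitutions of variables.

For $\omega=h\,dz_J$ with $h\in L[[z]]$, let $\int\omega$ be the power series obtained by integrating $h$ from $z_a$ to $z'_a$ for each $a\in J$. In one variable, the solutions of $u(z,z'')=u(z,z')+u(z',z'')$ are the series $U(z')-U(z)$. Therefore $\int$ identifies $L[[z]]\,dz_J$ with the space of power series killed by $d_a$ for all $a\in J$. It preserves weights and commutes with $\varphi$. With the usual signs, it takes the de Rham differential to the \v{C}ech differential. Define
\begin{equation}\label{eq:lattices}
\cM=\bigoplus_J\Big\{\omega=h\,dz_J:\textstyle\int\omega\in\lambda^iD_J\Big\},\qquad
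\displaystyle\cN=\bigoplus_J\Big\{\omega=h\,dz_J:\textstyle\int\omega\in\lambda^i\N^iD_J\Big\}.
\end{equation}
Let $\cM_N$ and $\cN_N$ be the images in $\Omega_N$ of the elements of $\cM$ and $\cN$ having no term of weight $0$.

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
By~\eqref{eq:descent}, Lemma~\ref{lem:twist}, and Corollary~\ref{cor:cocycles}, $\bZ_p(i)(R)$ is the fiber of $1-\Phi\colon\cN\to\cM$.

Choose $N\geq i$ such that, for every $J$, the elements of $D_J$ of order at least $N$ lie in $\N^iD_J$. By Proposition~\ref{prop:schwarz}, any $N\geq Ci$ will do. For a chain ring presented with $f_1=z^n$, one can take $N=in$ by~\cite[\S3]{akn24}. Let $T\subseteq\cM$ consist of the forms with no terms of weight less than $N$. Then $T$ is a closed subcomplex of $\cN$, and $\Phi(T)\subseteq T$. Since $\Phi$ multiplies weights by $p$, the series $\sum_r\Phi^r$ converges on $T$ and inverts $1-\Phi$. We may therefore divide both complexes by $T$.

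The weight $0$ parts of $\cN$ and $\cM$ are $p^iW$ and $W$, and $1-\Phi\colon p^iW\to W$ is bijective. So we may also pass to the kernels of the projections to weight $0$. This gives the stated equivalence.

It remains to check that the lattices are full. Let $\Omega_N^{\mathrm{int}}$ consist of the forms with coefficients in $W$. Integrating a monomial of weight less than $N$ introduces a denominator dividing $p^N$ in $W$. We have $p^{Ci}A^J\subseteq\lambda^i\N^iD_J$ by Lemma~\ref{lem:twist}, and $\lambda^iD_J\subseteq\cO$. Hence
\begin{equation}\label{eq:sandwich}
p^{CN}\Omega_N^{\mathrm{int}}\subseteq\cN_N\subseteq\cM_N\subseteq p^{-2N}\Omega_N^{\mathrm{int}}.\qedhere
\end{equation}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:algorithm}]
Contraction with the Euler vector field shows that the weight $l$ part of $\Omega_N^{\mathrm{int}}$ has cohomology killed by $l$. The bound on exponents now follows from~\eqref{eq:sandwich} with $N=Ci$.

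Next we show that the conditions in~\eqref{eq:lattices} need only be tested up to an order $N'=O(N)$. Put $t=(C+2)N$, with $C$ as in~\eqref{eq:sandwich}. Choose $N'\geq N$ of size $O(t)$ such that elements of order at least $N'$ lie in $\N^tD_s$ for all $s\in\{0,1,2\}^m$.

Suppose that $\omega=h\,dz_J$ has no term of weight $0$ and that $\int\omega$ agrees below order $N'$ with some $x\in\lambda^iD_J$. Then $d_ax\in\lambda^i\N^t$ for $a\in J$. By Corollary~\ref{cor:cocycles}, we have $x=\int\omega_0+x_1$ with $\omega_0\in\cM$ and $x_1\in\lambda^i\N^tD_J\subseteq p^t\cO$. For $J=\emptyset$ take $x_1=0$. The image of $\omega-\omega_0$ lies in $p^{t-2N}\Omega_N^{\mathrm{int}}\subseteq\cN_N$, so the image of $\omega$ lies in $\cM_N$. If $x\in\lambda^i\N^iD_J$, then $\omega_0\in\cN$, and the image of $\omega$ lies in $\cN_N$.

Thus each lattice is found by intersecting a lattice with a subspace, inside the polynomials of degree less than $N'$ in at most $2m$ variables, and then projecting. The first lattice has the spanning set given by~\eqref{eq:explicit}, of which only polynomially many members have order less than $N'$. All lattices involved lie between $p^{CN'}$ and $p^{-CN'}$ times the standard ones. The computation therefore consists of truncated power series arithmetic and Smith normal forms, in polynomial dimension and with $p$-adic precision $O(N)+a$.
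\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:euler}]
The complexes $\cN_N$ and $\cM_N$ have finite cohomology. So the product in question does not depend on the map between them, and it equals $\prod_j[\cM_N^j:\cN_N^j]^{(-1)^j}$. By Corollary~\ref{cor:cocycles} and Lemma~\ref{lem:koszul}, the $J$-component of $\cM/\cN$ has the same order as $\bigoplus_{j<i}\gr_\N^{j-|J|}D_0$. By (P1) and (P2), the lengths of the $\gr^j_\N D_0$ have generating function $n/(1-t)^{m+1}$. The alternating sum over $J$ multiplies this by $(1-t)^m$, so the total is $ni$. The discarded weight $0$ part has length $i$.
\end{proof}

\subsection{Arbitrary finite rings}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
We use two results from~\cite[Thm.~5.1]{ammn}: $\bZ_p(i)$ has no cohomology above degree $i+1$, and modulo powers of $p$ it is left Kan extended from polynomial rings.

Every finite local ring with residue field $k$ is a quotient of a finite complete intersection $W[[z]]/(E,z_1^a,\ldots,z_r^a)$. By induction, construct an augmented semisimplicial ring $R_\bullet\to R$ in which each $R_t$ is such a complete intersection and surjects onto the $t$th matching ring. The matching rings are again finite and local with residue field $k$.

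For a finitely generated polynomial ring $B$, all boundaries can be filled in the fibers of $\mathrm{Hom}(B,R_\bullet)\to\mathrm{Hom}(B,R)$. This map therefore becomes an equivalence after realization. Hence $\bZ_p(i)(R)$ is the $p$-completed colimit of the $\bZ_p(i)(R_t)$.

Present $R_t$ with one variable for each element of its maximal ideal. The face maps then take variables to variables. Use the ordinary \v{C}ech nerve in~\eqref{eq:descent}. By Section~\ref{sec:envelopes}, this gives a strictly functorial complex of power series for each $R_t$, to which we apply $\tau^{\leq i+1}$. Only cosimplicial degrees up to $i+2$ are involved.

Choose $N_0\leq N_1\leq\cdots$ such that, for $R_t$ and in these cosimplicial degrees, order at least $N_t$ implies membership in $\N^i$. As in the proof of (a), we may divide by the elements of order at least $N_t$ before truncating. The result is a computable complex $C_t\simeq\bZ_p(i)(R_t)$ of finite free modules in degrees $0,\ldots,i+1$. The face maps act on the $C_t$ by substitution. The total complex of $C_\bullet$ has finite rank in each degree, so it is $p$-complete and represents $\bZ_p(i)(R)$.
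\end{proof}

\section{The growth theorem}

We construct classes on which $\can$ vanishes and whose Frobenius lies deep in the Nygaard filtration. Such classes can be corrected to syntomic cocycles. We then detect them by the trace to $\THH(R)\otimes_Rk$.

\subsection{An auxiliary complete intersection}

By prime avoidance, we may assume that $f_1,\ldots,f_m$ is a regular sequence in $Q$. Introduce variables $y_{m+1},\ldots,y_c$, and put $g_a=f_a$ for $a\leq m$ and $g_a=f_a-y_a$ for $a>m$. Then
\[
R'=Q[[y]]/(g_1,\ldots,g_c)\cong Q/(f_1,\ldots,f_m)
\]
is a finite complete intersection. The animated ring $R''=R'\otimes^{\mathrm{L}}_{W[[y]]}W$ is the derived quotient of $Q$ by $f_1,\ldots,f_c$. There are maps of pairs
\[
(W[[y]],R')\to(W,R'')\to(W,R).
\]

The descent arguments of Section~\ref{sec:matrices} apply without change over the base $W[[y]]$, with only the $m$ variables $z_a$ repeated. In this subsection and the next, $\Delta_s$ and $D_s$ denote the envelopes of $R'$ over $A^s[[y]]$, to which Section~\ref{sec:envelopes} applies. Put
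\[
\Pi_s=\Delta_s/p=\Pi_0\otimes_AB_s,\qquad\overline\Pi_s=\Pi_s/E.
\]
The ring $B_s$ is flat over $A$ modulo every power of $(p,E)$~\cite[Prop.~3.13]{bs}. We write $\H^*(X)$ for the cohomology of $\Tot X_\bullet$.

\begin{lemma}\label{lem:mu}
For a sufficiently large power $P$ of $p$, multiplication by $E^P$ defines cosimplicial maps $\mu\colon\N^jD_\bullet\{i\}/p\to\N^{j+P}D_\bullet\{i\}/p$, and $\can\circ\mu=0$.
\end{lemma}

\begin{proof}
Let $z$ and $z'$ be the coordinates of two vertices of $s$, and let $x_a=z'_a-z_a=E\xi_a\in\N^1$. The product rule for $\delta$ gives
\[
\delta(E)\,x_a^p=\delta(x_a)\,E^p-\varphi(E)\,E^p\delta(\xi_a).
\]
Since $\delta(E)$ is a unit, $x_a^p\in(p,z,z')\N^p$. By Lemma~\ref{lem:nilpotent}, $x_a$ is nilpotent in the graded ring $\bigoplus_j\N^j/p$, with an exponent independent of $s$. Now $E(z')-E(z)$ is an $A^s$-linear combination of the $x_a$. So $E(z')^P=E(z)^P$ in $\N^P/p$ for large $P$. Finally, $E^P=0$ in $D_s/p$ for large $P$.
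\end{proof}

By a \emph{crystal} we mean a quotient $X/X'$ of cartesian submodules $X'\subseteq X$ of a twist of $\Pi_\bullet$.

\begin{lemma}\label{lem:crystal}
Crystals have no cohomology above degree $m$. Let $X$ be a quotient crystal of $\overline\Pi$ such that $X_0$ is spanned by the $w^{(e)}$ with $|e|\leq j-m$. Then $\H^*(\Fil_jX\{j\})\cong\H^*(X\{j\})$, and $\gr^j_\N D/p\to X\{j\}$ is surjective on $\H^m$.
\end{lemma}

\begin{proof}
Using the finite $E$-adic filtration, it suffices to consider twists of a subquotient $X$ of $\overline\Pi$. Give $X$ the induced conjugate filtration. By the proof of Lemma~\ref{lem:cartesian}, $\Fil_j\overline\Pi_s=\bigoplus_e\Fil_{j-|e|}\overline\Pi_0\cdot\xi^{[e]}$. So $\bigoplus_j\Fil_jX\{j\}$ is a cartesian $\Gamma_\bullet$-module, a subquotient of $\gr_\N D/p$. The colimit of
\[
\Fil_jX\{j\}\xrightarrow{\sigma^P}\Fil_{j+P}X\{j+P\}\xrightarrow{\sigma^P}\cdots
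\]
is $X\{j\}$. Lemma~\ref{lem:koszul} gives the vanishing.

The Koszul complex of $\Fil_jX\{j\}$ has terms built from $\Fil_jX_0,\ldots,\Fil_{j-m}X_0$. Under the additional hypothesis these all equal $X_0$, so the transition maps induce isomorphisms of Koszul complexes. Also the map of top terms $\Fil_{j-m}\overline\Pi_0\to X_0$ is surjective.
\end{proof}

Let $\cF^l\subseteq\Pi_s$ be the ideal generated by the images of $(z,y)^{l-t}\cU_t$ for $0\leq t\leq l$. The ring $\Pi_0/(z,y)$ is a graded quotient of $\cU$. Its degree $l$ part $G^l_0$ has $k$-basis the $w^{(e)}$ with $|e|=l$, and so has dimension $\binom{l+c-1}{c-1}$.

\begin{lemma}\label{lem:weights}
\begin{enumerate}
\item[(a)] The ideals $\cF^l$ and $(z,y)$ are crystals, and $\Pi/(z,y)=\bigoplus_lG^l$ as crystals.
\item[(b)] If $l\leq i-m$ and $l\equiv i-m+1\pmod p$, then $\H^m(G^l\{i\})\cong G^l_0$.
\item[(c)] If $pl\geq i+C$, there is a cosimplicial map $\psi\colon\cF^l\{i\}\to\N^iD\{i\}/p$ with $\can\circ\psi=\beta$ and $\rho\circ\psi=0$. Here $\rho\colon\N^iD\{i\}/p\to\Pi\{i\}$ is the divided relative Frobenius.
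\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $z$ and $z'$ be two vertices, with corresponding elements $w_a$ and $w'_a$. We have $z'_b=z_b+E\xi_b$ and $E\in(p,z)$, so $(z')=(z)$ in $\Pi_s$. Also $E(z')=uE(z)$ for a unit $u$ of $B_s$. Since $f_a\in(z)^2$,
\[
w'_a=u^{-1}\Big(w_a+\sum_bh_{ab}\xi_b\Big)\qquad\text{with }h_{ab}\in(z,z')W[z,z'].
\]
A homogeneous $\delta$-polynomial of degree $t$ in the $w'_a$ is therefore a homogeneous $\delta$-polynomial of degree $t$, over $B_s$, in the $w_a$ and the $h_{ab}$. As $\delta^r(h_{ab})\in(z,z')^{p^r}$, it lies in $\cF^t$. Modulo $(z,y)$ it is homogeneous of degree $t$ in the $w_a$ alone.

(b) By Lemma~\ref{lem:crystal}, we may compute with the Koszul complex of
\[
\gr_\N D_0\otimes_{R'}k=\bigoplus_ek[\sigma]\cdot F_e.
\]
By (a), the operators $\nabla_a$ preserve the grading by $|e|$. They lower the Nygaard degree, so they kill each $F_e$. They are derivations, and $\nabla_a\sigma=\eta_a$, where $\eta=\sum_a\eta_a\,dz_a$ is the linear part of $E$ modulo $p$. The Koszul complex is thus
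\begin{equation}\label{eq:fiber}
\bigoplus_e\Big(k[\sigma]\otimes\textstyle\bigwedge(dz_1,\ldots,dz_m),\ \eta\wedge\partial/\partial\sigma\Big)\cdot F_e.
\end{equation}
In Nygaard degree $i$ and for $|e|=l$, the last differential is a multiple of $i-l-m+1$. This proves (b).

(c) Lemmas~\ref{lem:nilpotent} and~\ref{lem:generators}(b) show that $\beta(\cF^l)$ lies in the image of $\N^{pl-C}D_s$ in $D_s/p$. Choose $t$ with $E^t\in p\Delta_0$. Then $\N^{i+2t}D_s\cap pD_s\subseteq p\N^{i+t}D_s$. So the image of $\N^{i+2t}D_s$ in $D_s/p$ maps canonically to $\N^{i+t}D_s/p$, and from there to $\N^iD_s/p$. For $pl\geq i+2t+C$ this defines $\psi$. The divided relative Frobenius takes $\N^{i+t}$ into $E^t\Delta_s\subseteq p\Delta_s$, so $\rho\psi=0$. The constants come from $s=0$ and are independent of $s$.
\end{proof}

\subsection{Construction of cocycles}

\begin{proposition}\label{prop:cocycles}
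For large $i$, the image of
$\H^m(\bF_p(i)(R'/W[[y]]))\to\H^m(\gr^i_\N D\otimes_{R'}k)$
has $\bF_p$-dimension at least $\epsilon\, i^c$.
\end{proposition}

\begin{proof}
Put $a=\lceil(i+C)/p\rceil$, with $C$ as in Lemma~\ref{lem:weights}(c), and put $b=i-P-m$. Assume that $a<b$.

We claim that $\rho\mu\colon\N^{i-P}D\{i\}/p\to(\Pi/\cF^b)\{i\}$ is surjective on $\H^m$. Filter the source by the Nygaard filtration and the target by its finite $E$-adic filtration. Up to the isomorphism $\sigma^P$, the graded maps have the form $\gr^j_\N D/p\to X\{j\}$, where $j\geq i-P$ and $X$ is a quotient of $\overline\Pi/\cF^b$. They are surjective on $\H^m$ by Lemma~\ref{lem:crystal}. All terms of both filtrations have vanishing $\H^{m+1}$, so the claim follows.

Let $G=\bigoplus_{a\leq l<b}G^l$, a summand of $\Pi/(\cF^b,z,y)$, and let $\gamma\in\H^m(G\{i\})$. The crystal $\cF^a$ surjects onto $G$, so $\gamma$ lifts to $\H^m(\cF^a\{i\})$. By the claim, there is a class $v\in\H^m(\N^iD\{i\}/p)$ in the image of $\mu$ such that $\rho(v)$ agrees with this lift modulo $\cF^b$. Then $\rho(v)$ is the image of some $\alpha\in\H^m(\cF^a\{i\})$.

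Put $v'=v+\psi(\alpha)$. We have $\can(v)=0$ and $\varphi=\beta\rho$, so
\[
\can(v')=\beta(\alpha)=\beta\rho(v)=\varphi(v').
\]
Thus $v'$ lifts to $\H^m(\bF_p(i)(R'/W[[y]]))$. Moreover, $\rho(v')=\rho(v)$ maps to $\gamma$.

The map $\N^iD\{i\}/p\to G\{i\}$ factors through $\gr^i_\N D\otimes_{R'}k$. Hence the image in the statement surjects onto $\H^m(G\{i\})$. By Lemma~\ref{lem:weights}(b), its dimension is at least
\[
\sum_{\substack{a\leq l<b\\ l\equiv i-m+1\ (p)}}\binom{l+c-1}{c-1}.
\]
Since $a=i/p+O(1)$ and $b=i+O(1)$, this is at least $\epsilon\, i^c$ for large $i$.
\end{proof}

\subsection{Detection in topological Hochschild homology}

For a connective $\mathbf{E}_\infty$-ring $S$ with a map to $k$, put
\[
T(S)=\THH(S)\otimes_Sk=k\otimes_{k\otimes S}k.
\]
This functor preserves pushouts, and $T_*(S)$ is a connected graded Hopf algebra over $k$. By Milnor and Moore~\cite{mm}, a map of such Hopf algebras which is injective on primitives is injective, and its target is then free over its source.

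For $S=Q$, $R''$, or $R$, the motivic filtration on $\THH$ (see~\cite{bms2} and~\cite[\S6]{bl}) induces a complete filtration on $T(S)$. Its graded pieces are $T^i(S)[2i]$, where
\[
T^i(S)=\Tot(\gr^i_\N D_\bullet(S)\otimes_Sk).
\]
These complexes have no cohomology above degree $m$, so there are natural edge maps $\H^m(T^i(S))\to T_{2i-m}(S)$. By base change, $\bigoplus_iT^i(R'')$ is the complex~\eqref{eq:fiber}. The same calculation shows that $\bigoplus_iT^i(Q)$ is its summand $e=0$.

\begin{lemma}\label{lem:detect}
The composite $\H^m(T^i(R''))\to T_{2i-m}(R'')\to T_{2i-m}(R)$ is injective.
\end{lemma}

\begin{proof}
The $z_a$ form a regular sequence in $Q$, so $Q/(z)^2=Q\otimes_{\bS[z]}\bS[z]/(z)^2$, where the last ring is a pointed monoid algebra. The map
\[
T_*(\bS[z])=\textstyle\bigwedge(dz_1,\ldots,dz_m)\longrightarrow T_*(\bS[z]/(z)^2)=\mathrm{Tor}_*^{k[z]/(z)^2}(k,k)
\]
is injective on primitives, so its target is free over its source. By base change, $T_*(Q/(z)^2)$ is free over $T_*(Q)$. Now $Q\to Q/(z)^2$ factors through $R''$ and $R$. For $S=R''$ and $S=R$, it follows that $T_*(Q)$ injects into $T_*(S)$. Hence $T_*(S)$ is free over $T_*(Q)$, and
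\[
T_*(S)\otimes_{T_*(Q)}k=\HH_*(S/Q;k).
\]
For $S=R''$ this is a divided power Hopf algebra on $c$ classes of degree $2$. Its primitives lie in degree $2$ and map isomorphically to $\HH_2(R/Q;k)=I\otimes_Qk$. So $\HH_*(R''/Q;k)\to\HH_*(R/Q;k)$ is injective. By freeness, $T_*(R'')\to T_*(R)$ is injective as well.

It remains to show that the spectral sequence of the filtration on $T(R'')$ degenerates. By~\eqref{eq:fiber}, its initial page has the Poincar\'e series of the initial page for $Q$, divided by $(1-t^2)^c$. We have just seen that the abutments are related in the same way. So it suffices to treat $Q$.

If $\eta=0$, the initial page is generated by $\sigma$ and the $dz_a$, which have total degree at most $2$. They are permanent cycles: differentials raise cohomological degree by at least $3$, and a class of cohomological degree $j$ has total degree at least $j$.

If $\eta\neq0$, then $Q$ is a power series ring over $W$ in $m-1$ variables. By B\"okstedt's calculation of $\THH(\bZ)$ (see~\cite{kn}) and the K\"unneth formula, $T_*(Q)$ has Poincar\'e series $(1+t^{2p-1})(1+t)^{m-1}/(1-t^{2p})$. The cohomology of the summand $e=0$ of~\eqref{eq:fiber} has the same series.
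\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:growth}]
By Lemma~\ref{lem:cartesian}, the complexes $\bF_p(j)(R)$ have no cohomology above degree $m+1$. So $\H^m(\bF_p(i)(R))$ is $\pi_{2i-m}$ of the $i$th stage of the filtration on $\TC(R)/p$. For large $i$ we obtain a commutative diagram
\[
\begin{array}{ccccc}
\H^m(\bF_p(i)(R'/W[[y]]))&\longrightarrow&\H^m(\bF_p(i)(R))&\longrightarrow&\K_{2i-m}(R;\bZ/p)\\
\downarrow&&\downarrow&&\downarrow\\
\H^m(T^i(R''))&\longrightarrow&\H^m(T^i(R))&\longrightarrow&T_{2i-m}(R).
\end{array}
\]
By Proposition~\ref{prop:cocycles} and Lemma~\ref{lem:detect}, the map from the upper left corner to the lower right corner has image of order at least $p^{\epsilon i^c}$. The other two groups in the top row therefore have at least this order. The last of them has order $p^{\kappa_{2i-m}+\kappa_{2i-m-1}}$, because the higher $\K$-groups of a finite ring are finite.
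\end{proof}

\end{document}
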